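\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\CE{\mathcal{E}}
\def\CQ{\mathcal{Q}}
\def\bR{\mathbb{R}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{A short proof of the mean--variance expansion for data-driven nonlinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen showed that the nonlinear expectation obtained by penalizing each model by its log-likelihood is consistent, and admits a mean--variance expansion in large samples. We prove this theorem by evaluating one Taylor estimate for the logarithm at two points. No optimization problem has to be solved, and the error bounds are explicit.
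\end{abstract}

\begin{example}\label{ex:die}
A die is rolled $N$ times, and each face appears equally often. We stand to lose the number shown on the next roll. To value this loss cautiously, we take the largest expectation over all face probabilities $q_1,\dots,q_6$, after charging each model $1/k$ times its shortfall in log-likelihood. With $t=k/N$, the value is
\[\sup_q\Big\{\sum_j jq_j-\frac{1}{6t}\sum_j\log\frac{1}{6q_j}\Big\}.\]
A Lagrange multiplier suggests $q_j=1/(6(\lambda-tj))$, where $\lambda$ solves an equation of degree six. It is tempting to approximate $\lambda$ for small $t$ and substitute.

There is no need. Summing the relations $(\lambda-tj)q_j=1/6$ gives $\lambda=1+tc$, where $c=\sum_j jq_j$. This model therefore has value
\[c-\frac{1}{6t}\sum_j\log\big(1+t(c-j)\big)=\frac72+\frac t2\Big(\frac{35}{12}+\Big(c-\frac72\Big)^2\Big)+O(t^2).\]
We know only that $c\in[1,6]$, but $c$ enters through a square, so the supremum is at least $7/2+35t/24+O(t^2)$. We shall see that the left hand side, evaluated instead at $c=7/2$, bounds the value of every model from above. The two bounds match.
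\end{example}

Valuations of this kind were introduced by Cohen \cite{Cohen}, who calls them divergence-robust (DR) expectations. His main large-sample result \cite[Theorem 2]{Cohen} concerns general families of models.\footnote{We use the numbering of the September 2016 arXiv version.} It says that the DR-expectation of a bounded outcome is consistent, and is asymptotically at most the mean plus $k/(2N)$ times the variance, with equality if the family contains a particular tilted model. His proof finds that model by the calculus of variations, expands its normalizing constant by repeated substitution, and then expands its mean and its relative entropy separately. Consistency is deduced using that of the maximum likelihood estimator (MLE). We show that the calculation in Example \ref{ex:die} replaces all of these steps.

Related expansions are well known in robust optimization. Gotoh, Kim and Lim \cite{GKL} treat smooth divergence penalties through the dual problem. For divergence constraints, see Lam \cite{Lam} and Duchi, Glynn and Namkoong \cite{DGN}. Closest to our argument is that of Blanchet and Shapiro \cite[Proposition 4.1]{BS}, who bound the constrained problem from above by fixing the dual variables, and from below by a separate calculation with a linear perturbation of the density. Such a perturbation need not belong to the given family, so a further argument would be needed to reach Cohen's equality.

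Our ingredients are also known. The function $G$ below is, up to sign, the objective in the optimized certainty equivalent of Ben-Tal and Teboulle \cite{BT}, for logarithmic utility. Its use as an upper bound is the easy half of the variational formula of Honda and Takemura \cite{HT} (see also Garivier, Hadiji, M\'enard and Stoltz \cite[Appendix D]{GHMS}), and Ram and Ramdas \cite{RR} use a Taylor bound for the logarithm in that setting. Summing first order conditions is a standard step in empirical likelihood (Owen \cite{Owen}). The simplification lies in observing that the tilted model has value exactly $G(c)$, at a point $c$ which never has to be located. One estimate then gives the upper bound, the equality and consistency.

We first fix notation and prove this estimate, and then deduce the theorem. The same proof gives Cohen's other consistency results \cite[Theorem 3, Corollary 1]{Cohen}. A final subsection, not needed for the main theorem, shortens the proofs of his parametric expansions and improves their remainders.

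\section{Likelihood and entropy}

Let $\CQ$ be a family of probability measures. Under each $Q\in\CQ$, the variables $X,X_1,X_2,\dots$ are iid, with density $f(\cdot;Q)$ relative to a fixed measure $dx$. We observe $X_1,\dots,X_N$ and wish to value $\xi=\phi(X)$, where $\phi$ is bounded and measurable. Throughout, $B=\sup\phi-\inf\phi$.

\begin{definition}
Let $\ell_N(Q)=\sum_{n\le N}\log f(X_n;Q)$. When $\sup_{\CQ}\ell_N$ is finite, put $\alpha_N(Q)=\sup_{\CQ}\ell_N-\ell_N(Q)$. For $k>0$ and $\gamma\in[1,\infty]$, the DR-expectation of $\xi$ is
\[\CE^{k,\gamma}_N(\xi)=\sup_{Q\in\CQ}\Big\{E_Q[\xi]-\Big(\frac{\alpha_N(Q)}{k}\Big)^\gamma\Big\},\]
where $a^\infty$ means $0$ if $a\le1$ and $\infty$ if $a>1$.
\end{definition}

Whether or not an MLE exists, $\inf_{\CQ}\alpha_N=0$. The hypothesis of the theorem compares $\alpha_N/N$ with the relative entropy
\[D(P\|Q)=E_P\Big[\log\frac{f(X;P)}{f(X;Q)}\Big]\in[0,\infty].\]
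As usual, $Y_N=O_P(b_N)$ means that $\limsup_N P(|Y_N|>Mb_N)\to0$ as $M\to\infty$. We use outer probability where a supremum is not measurable.

\begin{definition}
The family $\CQ$ is a Glivenko--Cantelli--Donsker (GCD) class if, for each $P\in\CQ$, there are random variables $\Delta_N=O_P(N^{-1/2})$ with
\begin{equation}\label{eq:gcd}
\Big|\frac{\alpha_N(Q)}{N}-D(P\|Q)\Big|\le\Delta_N\qquad\text{for all }Q\in\CQ.
\end{equation}
The difference is read as zero if both terms are infinite.
\end{definition}

\begin{remark}
The definition in \cite{Cohen} is printed without the absolute value, but \eqref{eq:gcd} is the form used in the proofs there. This is the necessary reading, as an upper bound on $\alpha_N$ alone does not give consistency.\footnote{Take the uniform laws on those finite unions of rational intervals in $[0,2]$ which have total length one. Then $\alpha_N(P)=0$ $P$-a.s.\ and $D(P\|Q)=\infty$ for $Q\ne P$, so $\alpha_N(Q)/N\le D(P\|Q)$ for all $Q$. Let $P$ be uniform on $[0,1]$ and $\phi=I_{(1,2]}$. Covering the observations by short intervals shows that $\CE^{k,1}_N(\xi)=1$ for every $N$, while $E_P[\xi]=0$.}
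\end{remark}

Fix $P$. Replacing $\alpha_N/N$ by $D(P\|\cdot)$, and writing $t$ for $k/N$, leads to the deterministic quantity
\[J_t(Q)=E_Q[\xi]-\frac1tD(P\|Q).\]

\begin{lemma}\label{lem:key}
Let $t>0$ and $tB\le1/2$.
\begin{enumerate}[(a)]
\item For every $Q$,
\[J_t(Q)\le E_P[\xi]+\frac t2\Var_P(\xi)+B^3t^2.\]
\item If $f(\cdot;Q)=f(\cdot;P)/(\lambda-t\phi)$ for some constant $\lambda$, then
\[J_t(Q)\ge E_P[\xi]+\frac t2\Var_P(\xi)-B^3t^2.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p,q$ for the densities under $P,Q$. For $c\in[\inf\phi,\sup\phi]$, let
\[G(c)=c-\frac1tE_P\big[\log\big(1+t(c-\xi)\big)\big].\]
Since $|\log(1+u)-u+u^2/2|\le|u|^3$ for $|u|\le1/2$,
\begin{equation}\label{eq:taylor}
\Big|G(c)-E_P[\xi]-\frac t2E_P\big[(\xi-c)^2\big]\Big|\le B^3t^2.
\end{equation}

For (a), take $c=E_P[\xi]$. We may suppose $D(P\|Q)<\infty$. Integrating $\log z\le z-1$ against $p$, with $z=(1+t(c-\phi))q/p$, gives
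\[E_P\big[\log\big(1+t(c-\xi)\big)\big]-D(P\|Q)\le\int\big(1+t(c-\phi)\big)q\,dx-1=t\big(c-E_Q[\xi]\big).\]
That is, $J_t(Q)\le G(c)$, and \eqref{eq:taylor} applies.

For (b), take $c=E_Q[\xi]$. Integrating $p=(\lambda-t\phi)q$ gives $\lambda=1+tc$. Hence $p=(1+t(c-\phi))q$, and so $J_t(Q)=G(c)$. Now use \eqref{eq:taylor} and $E_P[(\xi-c)^2]\ge\Var_P(\xi)$.
\end{proof}

\section{Large-sample behaviour}

\subsection{Nonparametric families}

We can now prove Cohen's theorem.

\begin{theorem}\label{thm:main}
Let $\CQ$ be a GCD class, let $0<k_N=o(N)$, and let $\xi=\phi(X)$ with $\phi$ bounded and measurable. For every $P\in\CQ$, the following hold as $N\to\infty$.
\begin{enumerate}[(i)]
\item $\CE^{k_N,1}_N(\xi)\to E_P[\xi]$ in $P$-probability. More precisely,
\[\CE^{k_N,\gamma}_N(\xi)=E_P[\xi]+O_P\big(\sqrt{k_N/N}+N^{-1/4}\big),\]
uniformly over $\gamma\in[1,\infty]$ and over any uniformly bounded set of functions $\phi$.
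\item We have
\[\CE^{k_N,1}_N(\xi)\le E_P[\xi]+\frac{k_N}{2N}\Var_P(\xi)+O\Big(\Big(\frac{k_N}{N}\Big)^2\Big)+O_P\Big(\frac{N^{1/2}}{k_N}\Big).\]
Equality holds if, for all large $N$, some member of $\CQ$ has density
\[\frac{f(x;P)}{\lambda_N-\frac{k_N}{N}\phi(x)}\]
for a constant $\lambda_N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first sentence of (i), together with (ii), is \cite[Theorem 2]{Cohen}. The rest of (i) contains \cite[Theorem 3 and Corollary 1]{Cohen}, and adds a rate.
\end{remark}

\begin{proof}
Write $t=k_N/N$. By \eqref{eq:gcd},
\[\Big|\CE^{k_N,1}_N(\xi)-\sup_{Q\in\CQ}J_t(Q)\Big|\le\frac{\Delta_N}{t}=O_P\Big(\frac{N^{1/2}}{k_N}\Big).\]
As soon as $tB\le1/2$, parts (a) and (b) of Lemma \ref{lem:key} give the two claims of (ii), with error at most $B^3t^2+\Delta_N/t$.

For (i), put $s=(t+N^{-1/2})^{1/2}$ and $a(Q)=\alpha_N(Q)/k_N$, and take $N$ large enough that $s\le1$ and $sB\le1/2$. By \eqref{eq:gcd},
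\[D(P\|Q)\le t\,a(Q)+\Delta_N\le s^2\big(a(Q)+\sqrt N\Delta_N\big).\]
Apply Lemma \ref{lem:key}(a) to $\xi$ and $-\xi$, with $s$ in place of $t$. As $\Var_P(\xi)\le B^2$, we obtain, for all $Q\in\CQ$,
\[\big|E_Q[\xi]-E_P[\xi]\big|\le\frac{D(P\|Q)}{s}+sB^2\le s\,a(Q)+sM_N,\]
where $M_N=\sqrt N\Delta_N+B^2=O_P(1)$. Therefore
\[-sM_N\le\CE^{k_N,\gamma}_N(\xi)-E_P[\xi]\le s(1+M_N).\]
Here the left inequality follows by taking models with $a(Q)\to0$, and the right from $sa\le s(1+a^\gamma)\le s+a^\gamma$. These bounds do not involve $\gamma$, and involve $\phi$ only through $B$, which proves (i).
\end{proof}

\subsection{Parametric families}

For exponential families, Cohen also gives expansions around the MLE \cite[Theorems 4 and 5]{Cohen}. Here too it is quicker to bound the value of all models at once than to locate the best one. His hypotheses are as follows.

\begin{assumption}\label{ass:exp}
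The models have densities $h(x)\exp\{\langle\theta,T(x)\rangle-A(\theta)\}$, with $\theta$ ranging over an open set $\Theta\subseteq\bR^d$ on which $\mathfrak I_\theta=\partial^2A(\theta)$ is positive definite. Under each $P\in\CQ$, the MLE $\hat\theta=\hat\theta_N$ exists with probability tending to one, and converges in probability to the parameter $\theta_P$ of $P$.
\end{assumption}

We use two standard facts (see Lehmann and Casella \cite[Section 1.5]{LC}). The function $A(\theta)=\log\int he^{\langle\theta,T\rangle}dx$ is convex on the convex set where it is finite. In the interior of this set, $A$ and $m(\theta)=E_\theta[\xi]$ are infinitely differentiable. Let $V(\theta)=\partial m(\theta)^\top\mathfrak I_\theta^{-1}\partial m(\theta)$.

\begin{theorem}\label{thm:param}
Under Assumption \ref{ass:exp}, if $t=k_N/N\to0$ then, for every $P\in\CQ$,
\begin{align*}
\CE^{k_N,1}_N(\xi)&=m(\hat\theta)+\frac t2V(\hat\theta)+O_P(t^2),\\
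\CE^{k_N,\infty}_N(\xi)&=m(\hat\theta)+\sqrt{2tV(\hat\theta)}+O_P(t).
\end{align*}
\end{theorem}
\begin{proof}
Fix a closed ball in $\Theta$ centred at $\theta_P$. It contains $\hat\theta$ with probability tending to one. We work on this event, where $V=V(\hat\theta)$ is bounded and, by compactness, all constants below can be chosen independently of $\hat\theta$ and $N$.

Write $\theta=\hat\theta+u$, $|u|^2=u^\top\mathfrak I_{\hat\theta}u$ and $g=\partial m(\hat\theta)$. Define $\rho=\rho(u)\ge0$ by
\[\frac{\rho^2}{2}=A(\hat\theta+u)-A(\hat\theta)-\langle\partial A(\hat\theta),u\rangle.\]
The likelihood equation $\partial A(\hat\theta)=N^{-1}\sum_nT(X_n)$ gives $\alpha_N=N\rho^2/2$, so the penalty is $(\rho^2/(2t))^\gamma$. By Taylor's theorem, there is $r>0$ such that, for $|u|\le r$, we have $\theta\in\Theta$ and
\[\rho=|u|+O(|u|^2),\qquad\rho\ge|u|/2,\qquad m(\theta)-m(\hat\theta)=\langle g,u\rangle+O(|u|^2).\]
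By Cauchy--Schwarz, $\langle g,u\rangle\le\sqrt V|u|$, with equality on the ray through $\mathfrak I_{\hat\theta}^{-1}g$ (on any ray, if $g=0$). So, for some constant $C$ and all $|u|\le r$,
\begin{align}
m(\theta)-m(\hat\theta)&\le\sqrt V\rho+C\rho^2,\label{eq:up}\\
m(\theta)-m(\hat\theta)&\ge\sqrt V\rho-C\rho^2\qquad\text{if $u$ is on this ray}.\label{eq:down}
\end{align}
If $|u|>r$, convexity of $\rho^2$ gives $\rho(u)\ge\rho(ru/|u|)\ge r/2$. Taking $C\ge4B/r^2$ thus extends \eqref{eq:up} to all of $\Theta$. By continuity, every $\rho\in[0,r/2]$ occurs in \eqref{eq:down}.

Now let $t$ be small. For $\gamma=1$, take $\rho=t\sqrt V$ in \eqref{eq:down}, and use \eqref{eq:up} for all $\rho$, to get
\[\frac{tV}{2}-CVt^2\le\CE^{k_N,1}_N(\xi)-m(\hat\theta)\le\sup_{\rho\ge0}\Big\{\sqrt V\rho+C\rho^2-\frac{\rho^2}{2t}\Big\}=\frac{tV}{2(1-2Ct)}.\]
For $\gamma=\infty$, the admissible models are those with $\rho\le\sqrt{2t}$. By \eqref{eq:up}, and \eqref{eq:down} with $\rho=\sqrt{2t}$, the difference $\CE^{k_N,\infty}_N(\xi)-m(\hat\theta)$ lies within $2Ct$ of $\sqrt{2tV}$.
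\end{proof}

\begin{remark}
For fixed $k$, these remainders are $O_P(N^{-2})$ and $O_P(N^{-1})$, in place of $O_P(N^{-3/2})$ and $O_P(N^{-3/4})$ in \cite{Cohen}. The use of Taylor's theorem near the MLE and of convexity away from it follows that paper. Working with the scalar $\rho$ removes the need for its localization lemma and for optimizing a perturbed quadratic form.
\end{remark}

\end{document}
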